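\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Pe}{\mathrm{P}_e}
\newcommand{\Clin}{C_\mathrm{linear}}
\newcommand{\Caff}{C_\mathrm{affine}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Subspace Classification from One Likelihood Ratio: A Short Proof of the Capacity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
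Nokleby, Rodrigues, and Calderbank bounded the {\em classification capacity}, the largest exponential growth rate of a family of random subspaces that can be told apart from noisy, linear features. We give a short, elementary proof of their theorem. Both bounds come from a single likelihood ratio, which we estimate using only the mean and variance of chi-squared variables. The proof holds for every dimension ratio and noise power, and it allows the features to be designed for the subspaces at hand. It also sharpens both bounds, enough to confirm the capacity scaling that those authors conjectured. Affine subspaces are covered by the same argument.
\end{abstract}

\section{Introduction}
Many classes of high-dimensional signals are well described by low-dimensional subspaces. A familiar example is the set of images of one face under varying light \cite{basri}. A classifier for such signals usually works from a few noisy measurements, and it is natural to ask how many classes those measurements can separate.

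Nokleby, Rodrigues, and Calderbank \cite{nrc} made this question precise, guided by non-coherent wireless communication \cite{zheng}. In their model, $2^{\rho M}$ random subspaces of dimension $\kappa M$ in $\mathbb{R}^{\nu M}$ are observed through $M$ linear features in Gaussian noise of power $\sigma^2$. The classification capacity $\Clin(\nu,\kappa)$ is the supremum of the rates $\rho$ at which the error probability vanishes as $M\to\infty$. Their main theorem \cite[Theorem 1]{nrc} states that
\begin{align}
\Clin(\nu,\kappa) &\leq \frac{1-\kappa}{2}\log_2\frac{1}{\sigma^2}+\frac12\log_2(1+\sigma^2)-\frac{\kappa}{2}\log_2\left((\sqrt{1/\kappa}-1)^2+\sigma^2\right), \label{eqn:nrc.upper}\\
\Clin(\nu,\kappa) &\geq \frac{\min\{\kappa,1-\kappa\}}{2}\log_2\left(1+\frac{(\sqrt{1/(2\kappa)}-1)^2}{\sigma^2}\right)-\frac{\kappa}{2}. \label{eqn:nrc.lower}
\end{align}

In this paper we derive both inequalities from one observation. Compare the density of the feature vector under its true class with a white Gaussian density of the same power. The two quadratic exponents cancel to first order, so only a determinant remains. That determinant is a product of factors, each trapped between two chi-squared variables. The lower estimate of the factors gives (\ref{eqn:nrc.upper}), and the upper estimate gives (\ref{eqn:nrc.lower}).

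\subsection{Summary of Results}
Put $s=1/\sigma^2$ and
\begin{equation}\label{eqn:R}
R(\theta)=\frac12\log_2(1+s)-\frac{\kappa}{2}\log_2(1+\theta s).
\end{equation}
This function decreases in $\theta$, and by concavity of the logarithm it is nonnegative for $0\le\theta\le1/\kappa$. Theorem \ref{thm:linear} shows that
\begin{equation*}
R(1/\kappa)\leq \Clin(\nu,\kappa)\leq R(1/\kappa-1),
\end{equation*}
which implies (\ref{eqn:nrc.upper}) and (\ref{eqn:nrc.lower}). The proof consists of the two lemmas of Section \ref{sect:preliminaries} and a few lines for each bound. It uses no coding theorem, entropy inequality, or spectral limit theorem.

The rest of Section \ref{sect:capacity} draws two further consequences, on which the main proof does not depend. Theorem \ref{thm:affine} recovers the affine bounds of \cite[Theorem 2]{nrc} by changing one variance. Theorem \ref{thm:exact} gives both capacities exactly. It is the only place where we quote an outside theorem, the Marchenko--Pastur law. We do not treat the diversity-discrimination tradeoff, which is studied separately in \cite{nrc}.

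\subsection{Prior Work}
The original proof \cite{nrc} uses a different method for each bound. For (\ref{eqn:nrc.upper}) it combines Fano's inequality, a formula for the gradient of mutual information \cite{chen}, the Gaussian maximum-entropy bound, and Silverstein's theorem on the smallest eigenvalue of a Wishart matrix \cite{silverstein}. For (\ref{eqn:nrc.lower}) it combines the Bhattacharyya bound, Weyl's monotonicity theorem, and Silverstein's theorem for a pair of classes. Jindal and Nokleby \cite{jindal} use the same mutual-information and Bhattacharyya approach for Kronecker-structured subspaces. We need none of these tools. The Fano step in \cite{nrc} also treats the feature matrix as fixed in advance, although the definition of capacity lets it depend on the subspaces. Our proof covers that dependence.

The expression $R(1/\kappa)$ has appeared before in communications. Up to a factor of two for complex signals, it is the one-receive-antenna, large-system form of a bound on non-coherent mutual information from \cite{jlm}, as stated in \cite{rusek}. There a codeword spans many fading blocks, whereas a classifier sees only one. Liu \cite{liu} gives a related single-sample achievability argument, using random subspaces, two-level covariance spectra, and nearest-subspace decoding.

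Our ingredients are classical. The achievability step is the random-coding union bound \cite{shannon,ppv}. The converse step is the threshold argument of Wolfowitz and Verd\'u--Han \cite{wolfowitz,verdu.han}, with an auxiliary output density as in \cite{hayashi}. Replacing the true output density by a white Gaussian one is standard for Gaussian channels \cite{molavianjazi}, and bounding a mixture by the maximized likelihood is familiar from universal coding \cite{shtarkov}. The factorization of the determinant is a regularized form of Bartlett's decomposition \cite{bartlett}. The feature matrix is handled by a net and the usual exponential-moment bound on a maximum \cite{blm}. The contribution here is the way these steps combine in this model, together with the scale-mixture estimate in Lemma \ref{lem:ratio}, which avoids any comparison of pairs of subspaces.

\subsection{Notation}
We write $\log$ for $\log_2$, and $\norm{\cdot}$ for the Euclidean or operator norm. The symbol $\preceq$ denotes the semidefinite order. All limits are taken as $M\to\infty$ with $\nu$, $\kappa$, $\sigma^2$, and $\rho$ fixed, unless we say otherwise. A term $o_P(1)$ tends to zero in probability. The density of $\mathcal{N}(\mathbf{0},w\bI)$ on $\mathbb{R}^M$ is $q_w$. A $\chi^2_n$ variable has mean $n$ and variance $2n$.

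\section{Preliminaries}\label{sect:preliminaries}

\subsection{Problem Definition}
We use the model of \cite{nrc}. Fix $\nu\geq1$, $0<\kappa<1$, $\sigma^2>0$, and $\rho\geq0$, and set
\begin{equation*}
N=\lfloor\nu M\rfloor,\qquad k=\lfloor\kappa M\rfloor,\qquad L=\lfloor2^{\rho M}\rfloor.
\end{equation*}
A classification problem is a tuple $\ba=(\bU_1,\dots,\bU_L)$ of $N\times k$ matrices, with all entries independent and $\mathcal{N}(0,1/k)$. A label $l$ is drawn uniformly from $\{1,\dots,L\}$, and the classifier observes
\begin{equation*}
\by=\Phi\bx+\bz,\qquad \bx=\bU_l\bh.
\end{equation*}
Here $\bh\sim\mathcal{N}(\mathbf{0},\bI_k)$ and $\bz\sim\mathcal{N}(\mathbf{0},\sigma^2\bI_M)$, the variables $\ba,l,\bh,\bz$ are independent, and $\Phi$ is an $M\times N$ feature matrix.

Let $\Pe(\ba,\Phi)$ be the error probability of the maximum-likelihood classifier that knows $\ba$ and $\Phi$. No other classifier, randomized or not, does better. The features are optimized for each problem:
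\begin{equation*}
\Pe(\ba)=\min_{\norm{\Phi}\leq1}\Pe(\ba,\Phi).
\end{equation*}

\subsection{Classification Capacity}
\begin{definition}
The rate $\rho$ is {\em achievable} if $\Pr(\Pe(\ba)>\epsilon)\to0$ for every $\epsilon>0$, or equivalently if $E[\Pe(\ba)]\to0$. The {\em classification capacity} $\Clin(\nu,\kappa)$ is the supremum of the achievable rates.
\end{definition}

Let $\mathcal{O}$ be the set of $M\times N$ matrices with orthonormal rows. For each fixed $\bQ\in\mathcal{O}$, the products $\bQ\bU_l$ are independent copies of an $M\times k$ matrix $\bG$ with i.i.d.\ $\mathcal{N}(0,1/k)$ entries. Write $p_\bG$ for the density of $\mathcal{N}(\mathbf{0},\Sigma)$, where $\Sigma=\sigma^2(\bI+s\bG\bG^T)$. With features $\bQ$, class $l$ then has density $p_{\bQ\bU_l}$. Let $\bar p(\cdot)=E[p_\bG(\cdot)]$ be the average density. The first lemma contains the estimates behind both bounds.

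\begin{lemma}\label{lem:ratio}
Let $\by=\bG\bh+\bz$ and $v=1+\sigma^2$, and define
\begin{equation*}
\Lambda=\frac1M\log\frac{p_\bG(\by)}{q_v(\by)}.
\end{equation*}
Then
\begin{gather}
\frac1M\log\frac{\bar p(\by)}{q_v(\by)}\leq o_P(1), \label{eqn:mixture}\\
R(1/\kappa)-o_P(1)\leq\Lambda\leq R(1/\kappa-1)+o_P(1). \label{eqn:sandwich}
\end{gather}
\end{lemma}
\begin{IEEEproof}
Given $\bh$, the vector $\by$ is white Gaussian with variance $\norm{\bh}^2/k+\sigma^2$. Hence $\hat v=\norm{\by}^2/M$ tends to $v$ in probability, and $\bar p$ is a mixture of the densities $q_w$. Since $w=\hat v$ maximizes $q_w(\by)$,
\begin{equation*}
\frac{\bar p(\by)}{q_v(\by)}\leq\frac{q_{\hat v}(\by)}{q_v(\by)}=\left(\frac{v}{\hat v}\,e^{\hat v/v-1}\right)^{M/2},
\end{equation*}
which gives (\ref{eqn:mixture}).

Given $\bG$ instead, $\by^T\Sigma^{-1}\by$ is $\chi^2_M$. The exponents $-\frac12\by^T\Sigma^{-1}\by$ of $p_\bG(\by)$ and $-\frac12M\hat v/v$ of $q_v(\by)$ are therefore both $-\frac M2(1+o_P(1))$. Only the normalizing constants remain:
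\begin{equation}\label{eqn:determinant}
\Lambda=\frac12\log(vs)-\frac1{2M}\log\det(\bI+s\bG\bG^T)+o_P(1),
\end{equation}
where $vs=1+s$.

Let $\bg_1,\dots,\bg_k$ be the columns of $\bG$, and let $\bB_j=\bI+s\sum_{i<j}\bg_i\bg_i^T$. Adding one column at a time gives
\begin{equation*}
\det(\bI+s\bG\bG^T)=\prod_{j=1}^k\left(1+s\,\bg_j^T\bB_j^{-1}\bg_j\right).
\end{equation*}
Let $\Pi_j$ be the projection onto the orthogonal complement of $\bg_1,\dots,\bg_{j-1}$. We have $\bB_j\succeq\bI$, and $\bB_j$ is the identity on that complement. Thus $\Pi_j\preceq\bB_j^{-1}\preceq\bI$, and
\begin{equation*}
\sum_{j=1}^k\log\left(1+s\norm{\Pi_j\bg_j}^2\right)\leq\log\det(\bI+s\bG\bG^T)\leq\sum_{j=1}^k\log\left(1+s\norm{\bg_j}^2\right).
\end{equation*}
The squared norms are distributed as $\chi^2_{M-j+1}/k$ and $\chi^2_M/k$, so their standard deviations are at most $\sqrt{2M}/k$. As $u\mapsto\log(1+su)$ is Lipschitz on $[0,\infty)$, replacing them by their means changes each sum by $O(\sqrt M)$ in expected absolute value. The means are at least $M/k-1$ on the left and equal to $M/k$ on the right. Substituting in (\ref{eqn:determinant}) and using $k/M\to\kappa$ gives (\ref{eqn:sandwich}).
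\end{IEEEproof}

The second lemma reduces the choice of features to a finite list.

\begin{lemma}\label{lem:features}
There is a nonrandom set $\mathcal{S}\subset\mathcal{O}$ with $|\mathcal{S}|\leq(2M^2)^{MN}$ such that
\begin{equation*}
E\Big[\min_{\bQ\in\mathcal{S}}\Pe(\ba,\bQ)\Big]\leq E[\Pe(\ba)]+o(1).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
If $\norm{\Phi}\leq1$, the singular value decomposition gives $\Phi=\bA\bQ$ with $\bQ\in\mathcal{O}$ and $\norm{\bA}\leq1$. A classifier that sees $\bQ\bx+\bz$ can simulate $\Phi\bx+\bz$: it multiplies by $\bA$ and adds independent Gaussian noise of covariance $\sigma^2(\bI-\bA\bA^T)$. So it suffices to minimize over $\mathcal{O}$.

Cut $[-1,1]^{M\times N}$ into cubes of side $M^{-2}$, and form $\mathcal{S}$ by taking one element of $\mathcal{O}$ from each cube that contains one. Every $\bQ\in\mathcal{O}$ is then within $\eta=\sqrt{MN}/M^2$ of some $\bQ'\in\mathcal{S}$ in operator norm. Shifting the mean of $\bz$ by $\mathbf{u}$ changes the probability of any event by at most $\norm{\mathbf{u}}/\sigma$. Therefore
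\begin{equation*}
\Pe(\ba,\bQ')\leq\Pe(\ba,\bQ)+\frac{\eta}{\sigma}E\big[\norm{\bx}\,\big|\,\ba\big].
\end{equation*}
The last term does not depend on $\bQ$. Its expectation is $O(M^{-1/2})$, because $E[\norm{\bx}^2]=N$.
\end{IEEEproof}

\section{Classification Capacity}\label{sect:capacity}
We first prove the main theorem, and then note what the same proof gives for affine subspaces and for the exact capacity.

\subsection{Linear Subspaces}
\begin{theorem}\label{thm:linear}
For all $\nu\geq1$, $0<\kappa<1$, and $\sigma^2>0$,
\begin{equation}\label{eqn:main}
R(1/\kappa)\leq\Clin(\nu,\kappa)\leq R(1/\kappa-1).
\end{equation}
In particular, (\ref{eqn:nrc.upper}) and (\ref{eqn:nrc.lower}) hold.
\end{theorem}
\begin{IEEEproof}
We obtain the two bounds from the two sides of (\ref{eqn:sandwich}), and then compare the constants.

{\bf Upper Bound:}
Let $\rho>\gamma>R(1/\kappa-1)$, so that $\rho>0$, and put $t=2^{\gamma M}$. Let $\psi(\bG)\in[0,1]$ be the mass that $p_\bG$ assigns to the set $\{p_\bG>tq_v\}$. By (\ref{eqn:sandwich}),
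\begin{equation*}
\delta=E[\psi(\bG)]=\Pr(\Lambda>\gamma)\to0.
\end{equation*}
For $\bQ\in\mathcal{O}$, put $X_\bQ=\sum_l\psi(\bQ\bU_l)$. The decision regions $\mathcal{D}_l$ partition $\mathbb{R}^M$, so
\begin{equation*}
1-\Pe(\ba,\bQ)=\frac1L\sum_{l=1}^L\int_{\mathcal{D}_l}p_{\bQ\bU_l}\leq\frac1L\sum_{l=1}^L\left(\psi(\bQ\bU_l)+t\int_{\mathcal{D}_l}q_v\right)=\frac{X_\bQ+t}{L}.
\end{equation*}
For a fixed $\bQ$, the right side has mean $\delta+t/L\to0$. To allow $\bQ$ to depend on $\ba$, note that $X_\bQ$ is a sum of independent terms and that $e^u\leq1+2u$ on $[0,1]$. Thus $E[e^{X_\bQ}]\leq(1+2\delta)^L$, and by Jensen's inequality
\begin{equation*}
E\Big[\max_{\bQ\in\mathcal{S}}X_\bQ\Big]\leq\ln\sum_{\bQ\in\mathcal{S}}E\big[e^{X_\bQ}\big]\leq\ln|\mathcal{S}|+2\delta L.
\end{equation*}
Lemma \ref{lem:features} now gives
\begin{equation*}
1-E[\Pe(\ba)]\leq2\delta+\frac{t+\ln|\mathcal{S}|}{L}+o(1)\to0,
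\end{equation*}
since $\ln|\mathcal{S}|=O(M^2\log M)$ and $L$ is exponential in $M$. Hence $\rho$ is not achievable.

{\bf Lower Bound:}
Let $\rho<R(1/\kappa)$. Take any fixed $\bQ\in\mathcal{O}$ as the feature matrix and write $\bG_l=\bQ\bU_l$. Counting ties as errors, we may assume by symmetry that the true label is $1$. An error requires $p_{\bG_l}(\by)\geq p_{\bG_1}(\by)$ for some $l\neq1$. Each such $\bG_l$ is independent of $(\bG_1,\by)$, so the conditional mean of $p_{\bG_l}(\by)$ given this pair is $\bar p(\by)$. Markov's inequality and the union bound, applied conditionally, give
\begin{equation*}
E[\Pe(\ba)]\leq E\left[\min\left\{1,\frac{L\,\bar p(\by)}{p_{\bG_1}(\by)}\right\}\right].
\end{equation*}
By Lemma \ref{lem:ratio}, the ratio is at most $2^{M(\rho-R(1/\kappa)+o_P(1))}$, which tends to zero in probability. By bounded convergence, $\rho$ is achievable.

{\bf Comparison:}
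The right side of (\ref{eqn:nrc.upper}) equals $R((\sqrt{1/\kappa}-1)^2)$. Since $(\sqrt{1/\kappa}-1)^2\leq1/\kappa-1$ and $R$ is decreasing, (\ref{eqn:nrc.upper}) follows.

For (\ref{eqn:nrc.lower}), put $m=\min\{\kappa,1-\kappa\}$ and $c=(\sqrt{1/(2\kappa)}-1)^2$. Then $mc\leq\kappa c=(\sqrt{1/2}-\sqrt\kappa)^2\leq1/2$. Concavity of the logarithm, with weights $\kappa$, $m$, and $1-\kappa-m$, gives
\begin{equation*}
\kappa\log\left(1+\frac{s}{2\kappa}\right)+m\log(1+cs)\leq\log\left(1+\frac s2+mcs\right)\leq\log(1+s).
\end{equation*}
The first term is at least $\kappa\log(1+s/\kappa)-\kappa$. Rearranging yields $R(1/\kappa)\geq\frac m2\log(1+cs)-\frac\kappa2$, and (\ref{eqn:nrc.lower}) follows.
\end{IEEEproof}

The two sides of (\ref{eqn:main}) differ by at most $\frac\kappa2\log\frac1{1-\kappa}$, whatever the noise power. Hence, for every $\kappa$,
\begin{equation*}
\Clin(\nu,\kappa)=\frac{1-\kappa}{2}\log\frac1{\sigma^2}+O(1)\qquad\text{as }\sigma^2\to0.
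\end{equation*}
For $\kappa<1/2$, this scaling was conjectured in \cite{nrc} on the basis of simulations. The proof also gives a strong converse: above the upper bound, $E[\Pe(\ba)]$ tends to one.

\subsection{Affine Subspaces}
In the affine model of \cite{nrc}, the signal is $\bx=\mu_l+\bU_l\bh$. The means $\mu_l\sim\mathcal{N}(\mathbf{0},\bI_N)$ are drawn independently and are included in $\ba$. The capacity $\Caff(\nu,\kappa)$ is defined as before. Put $\Delta=\frac12\log\frac{2+\sigma^2}{1+\sigma^2}$.

\begin{theorem}\label{thm:affine}
For all $\nu\geq1$, $0<\kappa<1$, and $\sigma^2>0$,
\begin{equation*}
R(1/\kappa)+\Delta\leq\Caff(\nu,\kappa)\leq R(1/\kappa-1)+\Delta.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
With features $\bQ\in\mathcal{O}$, a class is now a pair $(\mathbf{b},\bG)$, where $\mathbf{b}=\bQ\mu\sim\mathcal{N}(\mathbf{0},\bI_M)$, and its density is that of $\mathcal{N}(\mathbf{b},\Sigma)$. Given $\bh$, the vector $\by=\mathbf{b}+\bG\bh+\bz$ is white Gaussian with variance $1+\norm{\bh}^2/k+\sigma^2$. Given the class, $(\by-\mathbf{b})^T\Sigma^{-1}(\by-\mathbf{b})$ is $\chi^2_M$. The proof of Lemma \ref{lem:ratio} therefore applies with $v=2+\sigma^2$, which adds $\Delta$ to the term $\frac12\log(vs)$ in (\ref{eqn:determinant}). In Lemma \ref{lem:features}, the only change is that $E[\norm{\bx}^2]=2N$. The proofs of the two bounds in Theorem \ref{thm:linear} then apply with $(\mathbf{b},\bG)$ in place of $\bG$.
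\end{IEEEproof}

This contains \cite[Theorem 2]{nrc}. The upper bound there is the right side of (\ref{eqn:nrc.upper}) plus $\Delta$. The lower bound there is $\frac{1-\kappa}2\log(1+\min\{c,1/2\}s)-\frac\kappa2$, with $c$ as above; its two cases merge because $c<1/2$ when $\kappa\geq1/2$. By concavity,
\begin{equation*}
\kappa\log(1+s/\kappa)+(1-\kappa)\log(1+s/2)\leq\log(1+2s),
\end{equation*}
so $R(1/\kappa)+\Delta\geq\frac{1-\kappa}2\log(1+s/2)$, which exceeds that lower bound.

\subsection{Exact Capacity}
The only slack in the argument is the estimate of the determinant, whose limit is well known \cite{verdu.shamai}. The Marchenko--Pastur law \cite{mp} states that, when $k/M\to\kappa\in(0,1)$, the empirical distribution of the $k$ eigenvalues of $\bG^T\bG$ converges weakly, in probability, to the density
\begin{equation*}
f_\kappa(\lambda)=\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{2\pi\lambda}\quad\text{on }[\lambda_-,\lambda_+],\qquad\lambda_\pm=(\sqrt{1/\kappa}\pm1)^2.
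\end{equation*}

\begin{theorem}\label{thm:exact}
For all $\nu\geq1$, $0<\kappa<1$, and $\sigma^2>0$,
\begin{equation*}
\Clin(\nu,\kappa)=\int_{\lambda_-}^{\lambda_+}R(\lambda)f_\kappa(\lambda)\,d\lambda,\qquad\Caff(\nu,\kappa)=\Clin(\nu,\kappa)+\Delta.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
We have $\log\det(\bI+s\bG\bG^T)=\sum_{i=1}^k\log(1+s\lambda_i)$, where the $\lambda_i$ are the eigenvalues of $\bG^T\bG$. Truncating the eigenvalues at $T$ changes the average of these $k$ terms by at most $T^{-1}\log(1+sT)\cdot\frac1k\sum_i\lambda_i$, and $\frac1k\sum_i\lambda_i$ has mean $M/k$. Apply the Marchenko--Pastur law to the truncated function and let $T\to\infty$. By (\ref{eqn:determinant}), $\Lambda$ converges in probability to the stated integral, or to the integral plus $\Delta$ in the affine model. This limit is nonnegative by (\ref{eqn:sandwich}). Using it in place of both sides of (\ref{eqn:sandwich}) in the proof of Theorem \ref{thm:linear} gives matching bounds.
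\end{IEEEproof}

\section{Conclusion}
We have proved the capacity bounds of Nokleby, Rodrigues, and Calderbank from one likelihood ratio, by conditioning in two ways. Given the signal coefficients, the features are white Gaussian, which controls all the wrong classes at once. Given the class, they are Gaussian with a determinant that factors column by column. The resulting bounds stay within a constant of each other at every noise power. The exact formula shows that neither the ambient dimension nor the design of the features raises the capacity above what any fixed orthonormal features achieve.

\end{document}
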